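# Thermal Kaluza-Klein photon dark matter near 20 TeV in phenomenological universal extra dimension models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In phenomenological universal extra dimension models the second Kaluza-Klein (KK) gluon lies at the threshold of two first KK gluons. Its formation is a $p$-wave process and is negligible in the Born approximation. We show that the QCD Coulomb attraction leaves a finite formation width at zero energy, comparable to the loop-induced width into quarks. The resonance then nearly saturates unitarity and depletes the KK particles long after freeze-out. We derive its contribution in closed form and obtain leading-order lower limits on the compactification scale that gives the observed abundance of the first KK photon. For a relative gluon–photon mass splitting of $10^{-4}$, the limit is 17 TeV if the other KK masses take their minimal-model values and 19 TeV if they are heavier. It approaches 20 TeV as the splitting vanishes. The cosmologically favored scale was previously found to end at a few TeV.

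---

Measurements at the Large Hadron Collider (LHC) continue to agree with the Standard Model (SM), and the mass limits on many new particles now exceed a TeV. Cosmology nevertheless requires something beyond the SM. In particular, no SM particle accounts for the dark matter (DM) abundance, $\Omega h^2=0.12$ [1].

A weakly interacting massive particle explains this number through thermal freeze-out. Its abundance grows with its mass, so each model has a largest mass compatible with observation. That mass determines whether a collider can test the whole model, and it is important to know it reliably.

This Letter concerns models with Universal Extra Dimensions (UEDs) [2], in which KK parity makes the first KK photon $\gamma^{(1)}$ stable. Its relic abundance has been computed with coannihilations [3,4], second KK resonances [5] and second KK particles in the final state [6]. In the minimal model (mUED) the result is a compactification scale $1/R\simeq1.3$–$1.5$ TeV, which is in conflict with LHC searches [7] unless the cosmological history is changed [8]. Ishigure, Kakizaki and Santa [9] studied phenomenological UED (pUED) models, where the first KK masses are free. They found that $1/R$ lies between about 1 TeV and a few TeV, even if a first KK particle, including the gluon, is nearly degenerate with $\gamma^{(1)}$. Electroweak brane terms give similar scales [10].

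These calculations omit the long-range QCD force. In simplified models of colored coannihilation, Sommerfeld factors and bound states raise the DM mass to about 10 TeV [11–13], and Ref. [13] notes that $s$-channel mediators can relax such limits. Beneke, Lederer and Urban showed that Sommerfeld and Breit–Wigner enhancements factorize [14]. The two effects have recently been combined for electroweak spin-1 DM, including $p$ waves [15], and in a five-dimensional dark gauge sector [16]. It has also been known since Wigner [17] that Coulomb attraction removes the centrifugal suppression at threshold. To our knowledge, the consequence for the second KK gluon has not been worked out.

Our aim is to show that the process
$$g^{(1)}g^{(1)}\to g^{(2)}\to q\bar q \tag{1}$$
extends the cosmologically favored range of the pUED model of Ref. [9] to about 20 TeV. No field or coupling is added, and only the KK gluon mass needs to be moved from its mUED value. The calculation is analytic, and all numbers are evaluated by hand from the formulas below.

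We begin by recalling the model. The fifth dimension is an $S^1/Z_2$ orbifold of radius $R$, and the theory has a cutoff $\Lambda$. In the mUED, the KK mass splittings and the KK-number violating vertices are radiative and proportional to $L=\ln(\Lambda R)^2$ [18,19]. The second KK gluon couples to a chiral SM quark $q$ through $c_q\,\bar q\gamma^\mu T^a q\,g^{(2)a}_\mu$, with
$$c_q=\frac{\sqrt2\,g_sL}{64\pi^2}\left[11g_s^2-9\left(C_2^q\,g^2+Y_q^2g'^2\right)\right]. \tag{2}$$
Here $C_2^q=3/4$ for doublets and $0$ for singlets. This is the logarithmic gauge part of Eq. (34) of Ref. [19]. A vector of mass $2m$ has the partial width $c_q^2\,(1/2)(2m)/(24\pi)$, so the twelve chiral quarks give
$$\Gamma_{\rm out}=\frac{m}{24\pi}\sum_q c_q^2 . \tag{3}$$

In the pUED [6,9], the fifth-derivative term of each field is multiplied by a free constant $Z$, while the KK-number violating vertices keep their mUED form. The $n$th KK gluon then has the mass $n\sqrt{Z_g}/R$. We define
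$$\Delta_X=\frac{m_{X^{(1)}}-m_{\gamma^{(1)}}}{m_{\gamma^{(1)}}},\qquad \delta=\frac{m_{g^{(2)}}-2m_{g^{(1)}}}{m_{g^{(1)}}}. \tag{4}$$
The pUED has $\delta=0$ by construction. We keep $\delta$ in the formulas so that this property can be relaxed later. We consider $\Delta_g\le10^{-2}$ and write $m\simeq m_{g^{(1)}}\simeq m_{\gamma^{(1)}}\simeq1/R$ outside exponentials. The KK quarks are heavier than the KK gluon, so $g^{(2)}$ cannot decay into them.

We now compute the formation width of $g^{(2)}$. In the gauge $A_5=0$, the constant $Z_g$ enters only the masses. The overlap of the mode functions gives the $g^{(2)}g^{(1)}g^{(1)}$ vertex the Yang–Mills form, with coupling
$$g_s(\sqrt2)^3\left\langle\cos(2y/R)\cos^2(y/R)\right\rangle=g_s/\sqrt2 .$$
Let the two $g^{(1)}$ have momenta $\pm\mathbf k$ and rest-frame polarizations $\mathbf e_{1,2}$, and let $\mathbf e$ be the polarization of $g^{(2)}$. To first order in $\mathbf k$, their polarization four-vectors are $(\pm\mathbf k\cdot\mathbf e_{1,2}/m,\ \mathbf e_{1,2})$. Up to a phase, the amplitude is
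$$\mathcal M=\sqrt2\,g_sf^{abc}\left[(\mathbf e_1\!\cdot\!\mathbf e_2)(\mathbf k\!\cdot\!\mathbf e)-2(\mathbf e\!\cdot\!\mathbf e_2)(\mathbf k\!\cdot\!\mathbf e_1)-2(\mathbf e\!\cdot\!\mathbf e_1)(\mathbf k\!\cdot\!\mathbf e_2)\right]. \tag{5}$$
The square of the bracket, summed over all three polarizations, is $27k^2$. Averaging over the states of $g^{(2)}$ gives $\overline{|\mathcal M|^2}=54g_s^2k^2$. With a factor $1/2$ for identical particles, the Born width is
$$\Gamma_B=\frac12\,\frac{k}{8\pi(2m)^2}\,54g_s^2k^2=\frac{27}{64}\,\alpha\,m\,v^3 . \tag{6}$$
Here $\alpha=\alpha_s(m)$, $v=2k/m$ is the relative velocity, and $E=mv^2/4$ is the energy above threshold. This width vanishes at $E=0$, exactly where the pUED puts the pole.

The pair in Eq. (5) is a color octet. Gluon exchange therefore gives it the attractive potential
$$V(r)=-\frac{\alpha_c}{r},\qquad \alpha_c=\frac32\,\bar\alpha ,$$
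where $\bar\alpha$ is $\alpha_s$ at the Bohr momentum $m\alpha_c/2$ [20]. A vertex linear in $\mathbf k$ is multiplied in the rate by the $p$-wave Coulomb factor $(1+\zeta^2)\,2\pi\zeta/(1-e^{-2\pi\zeta})$, with $\zeta=\alpha_c/v$ [21]. Soft gluons do not spoil this factorization, even though the resonance is colored [14]. The formation width becomes
$$\Gamma_{\rm in}(E)=\frac{\Gamma_0+\kappa E}{1-e^{-2\pi\zeta}},\qquad \Gamma_0=\frac{27\pi}{32}\,\alpha\,\alpha_c^3\,m,\qquad \kappa=\frac{\Gamma_0}{E_c}, \tag{7}$$
with $E_c=m\alpha_c^2/4$. It stays finite at threshold.

For $m\simeq20$ TeV, SM running gives $\alpha=0.068$, $\bar\alpha=0.086$, $g^2=0.39$ and $g'^2=0.136$. We use these values throughout. Denoting widths in units of $m$ by $\gamma$, we find
$$\gamma_0=3.87\times10^{-4},\qquad \kappa=0.093,\qquad \gamma_{\rm out}=4.34\times10^{-5}L^2 . \tag{8}$$
For $\Lambda R=5$, the value used for the pUED in Ref. [9], $\gamma_{\rm out}=4.50\times10^{-4}$. The formation and decay widths are thus almost equal, and both must be resummed.

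For each color and polarization of $g^{(2)}$, Eq. (5) selects one normalized two-body channel, so there are 24 channels. Summing the self-energy insertions in one of them gives, apart from the Coulomb phase,
$$S=1-\frac{i\Gamma_{\rm in}(E)}{E-m\delta-\Sigma(E)+i\Gamma_{\rm out}/2}. \tag{9}$$
The Coulomb $p$-wave self-energy is known from nuclear physics [22]. In our normalization it reads
$$\Sigma(E)=\frac{\Gamma_0+\kappa E}{2\pi}\left[\psi(1-\nu)+\frac1{2\nu}-\ln\nu\right],\qquad \nu=\sqrt{\frac{E_c}{-E-i0}}, \tag{10}$$
where $\psi$ is the digamma function. This function has poles at the $p$-wave Coulomb levels $\nu=2,3,\dots$, and ${\rm Im}\,\Sigma=-\Gamma_{\rm in}/2$ for $E>0$. Its two subtraction constants are absorbed in the physical mass of $g^{(2)}$ and in the coupling.

Above threshold,
$$\frac{{\rm Re}\,\Sigma}{E}=\frac{\kappa}{2\pi}(1+\zeta^2)\left[{\rm Re}\,\psi(1+i\zeta)-\ln\zeta\right].$$
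This is $0.001$ at $v=0$ and below $0.02$ up to $v=0.6$, so we drop it. We also drop the factor $1-e^{-2\pi\zeta}$ in Eq. (7). For $E<E_c$ this changes $\Gamma_{\rm in}$ by less than $0.2\%$. For $E>E_c$ and $\delta=0$ it can only lower the annihilation probability, which increases with $\Gamma_{\rm in}$ whenever $\Gamma_{\rm in}<2E$.

With $\epsilon=E/m$ and $b=(\gamma_0+\gamma_{\rm out})/2$, the probability $1-|S|^2$ is then
$$P(\epsilon)=\frac{(\gamma_0+\kappa\epsilon)\,\gamma_{\rm out}}{(\epsilon-\delta)^2+(b+\kappa\epsilon/2)^2}\le1 . \tag{11}$$
For $\delta=0$ and $\Lambda R=5$, $P(0)=0.99$. A slow pair in one of these channels annihilates almost with certainty.

We turn to the relic abundance. Let $x=m/T$. The number of effective degrees of freedom [23] is
$$g_{\rm eff}=3+24e^{-x\Delta_g}+G(x),\qquad G=\sum_X g_Xe^{-x\Delta_X},$$
where $X$ runs over the other first KK particles. In equilibrium, the incoming flux in each channel is $e^{-E/T}dE/2\pi$. The rate of reaction (1) per unit volume is therefore
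$$24\left(\frac{mT}{\pi}\right)^{3/2}e^{-2x(1+\Delta_g)}\int_0^\infty\frac{dE}{2\pi}\,P\,e^{-E/T}.$$
Each reaction removes two KK-odd particles. We multiply by two and divide by $n_{\rm eq}^2=g_{\rm eff}^2(mT/2\pi)^3e^{-2x}$ to obtain
$$m^2\langle\sigma v\rangle_{\rm res}=\frac{192\sqrt\pi}{729}\,W(x)\,x^{3/2}F(x), \tag{12}$$
where
$$F(x)=\int_0^\infty d\epsilon\,P(\epsilon)\,e^{-x\epsilon},\qquad W(x)=\left[\frac{27}{24+(3+G)e^{x\Delta_g}}\right]^2 . \tag{13}$$
The numerical prefactor is $0.467$. For $W=1$, the cross section grows roughly as $x^{3/2}$ until $x\sim1/b\simeq2400$, and as $x^{1/2}$ afterwards.

We add one smaller contribution, the $s$-wave annihilation $g^{(1)}g^{(1)}\to gg$. Its Born value is $\sigma v=57\pi\alpha^2/(16m^2)$. This is the threshold value $38\pi\alpha^2/(9m^2)$ for $W^+W^-\to\gamma\gamma$, with the strong coupling inserted, times the octet color factor $27/32$. It agrees with the KK gluonium rates of Ref. [20].

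The attractive singlet and symmetric octet make up $1/6$ and $1/3$ of this cross section, with Coulomb strengths $3\bar\alpha$ and $3\bar\alpha/2$ [11]. An attractive $s$-wave Sommerfeld factor exceeds $2\pi\zeta$, and $\langle1/v\rangle=\sqrt{x/\pi}$. Discarding the repulsive channel, we have
$$m^2\langle\sigma v\rangle_s\ge\left(\frac{24}{27}\right)^2\frac{57\pi\alpha^2}{16}\,2\sqrt\pi\,\bar\alpha\,W\sqrt x=0.0125\,W\sqrt x . \tag{14}$$
Other initial states and partial waves add to the effective cross section. So do bound states, which enter with non-negative efficiency factors [24]. The sum of Eqs. (12) and (14) is therefore a lower limit on $\langle\sigma v\rangle_{\rm eff}$.

The total yield of KK-odd particles obeys
$$\frac{dY}{dx}=-\lambda\,(Y^2-Y_{\rm eq}^2),\qquad \lambda=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm Pl}\,m\,\langle\sigma v\rangle_{\rm eff}}{x^2}. \tag{15}$$
We do not need a freeze-out approximation. For any starting point $x_1$, define
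$$\bar Y(x)=Y_{\rm eq}(x_1)+\Big(\int_{x_1}^x\lambda\,dx'\Big)^{-1}.$$
Since $Y_{\rm eq}$ decreases with $x$,
$$\frac{d\bar Y}{dx}=-\lambda\left[\bar Y-Y_{\rm eq}(x_1)\right]^2\ge-\lambda\left[\bar Y^2-Y_{\rm eq}(x)^2\right].$$
Because $\bar Y$ is infinite at $x_1$, the comparison principle gives $Y\le\bar Y$ at all later times.

We take $x_1=40$, where $Y_{\rm eq}\lesssim10^{-16}$ is less than $1\%$ of the observed yield. We ignore all annihilation after $x_2=2^9x_1\simeq2\times10^4$, which corresponds to $T\simeq1$ GeV. We set $\sqrt{g_*}=9$, slightly below its average over this interval. With $\Omega h^2=2.74\times10^8\,(m/{\rm GeV})\,Y$, we arrive at
$$\Omega h^2\le0.12\left(\frac{m}{m_*}\right)^2,\qquad m_*=112.7\ {\rm TeV}\times\sqrt K, \tag{16}$$
where
$$K=\int_{x_1}^{x_2}\frac{dx}{x^2}\,m^2\langle\sigma v\rangle_{\rm eff}.$$
The first KK photon is underabundant for $1/R<m_*$, so the observed abundance requires $1/R\ge m_*$.

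Consider first the limit $\Delta_g\to0$ with all other $\Delta_X=0.2$, for which $W=1$ to better than $1\%$. The resonance contributes $0.467\,I$ to $K$, where $I=\int_{x_1}^{x_2}x^{-1/2}F\,dx$. Over the whole range $0<x<\infty$, this integral equals $\sqrt\pi\int_0^\infty\epsilon^{-1/2}P\,d\epsilon$. We use
$$\int_0^\infty\frac{(p+q\epsilon)\,\epsilon^{-1/2}\,d\epsilon}{\epsilon^2+B\epsilon+C}=\frac{\pi\,(p/\sqrt C+q)}{\sqrt{B+2\sqrt C}}$$
and neglect $\kappa^2/4=0.002$ against unity. The result is
$$I_\infty=\frac{\pi^{3/2}\,\gamma_{\rm out}\left(\gamma_0/\sqrt{\delta^2+b^2}+\kappa\right)}{\sqrt{\kappa b-2\delta+2\sqrt{\delta^2+b^2}}}. \tag{17}$$
At $\delta=0$ this scales as the square root of the widths. It is not suppressed by a power of the freeze-out value of $x$, as the usual contributions are.

The two excluded ranges of $x$ must be subtracted. For $x>x_2$, the bound $P\le1$ gives $F\le1/x$, and hence a contribution of at most $2/\sqrt{x_2}=0.0140$.

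For $x<x_1$ and $\delta=0$, we introduce the auxiliary functions of the sine and cosine integrals,
$$f_j(z)=\int_0^\infty\frac{t^je^{-zt}}{1+t^2}\,dt,\qquad j=0,1 .$$
The denominator of Eq. (11) lies between $\epsilon^2+b^2$ and $(1+\kappa/2+\kappa^2/4)(\epsilon^2+b^2)$. Therefore
$$\frac{F_+}{1.05}\le F\le F_+,\qquad F_+(x)=\gamma_{\rm out}\left[\frac{\gamma_0}{b}f_0(bx)+\kappa f_1(bx)\right]. \tag{18}$$
We have $f_0\le\pi/2$. Also, $e^{-t}\le1/(1+t^2)$ implies $t/(1+t^2)\le(1-e^{-t})/t$, and so $f_1(z)\le\ln(1+1/z)$. The range $x<x_1$ thus contributes at most
$$I_1=\gamma_{\rm out}\sqrt{x_1}\left\{\frac{\pi\gamma_0}{b}+\kappa\left[2\ln\left(1+\frac1{bx_1}\right)+4\right]\right\}. \tag{19}$$
Adding the integral of Eq. (14), we obtain our main result,
$$K\ge0.467\left(I_\infty-I_1-\frac2{\sqrt{x_2}}\right)+0.0038 . \tag{20}$$

Table I evaluates this bound. The limit on $1/R$ is 18–20 TeV over the whole range of cutoffs considered in Ref. [9], although $\Gamma_{\rm out}$ varies by a factor of six. The resonance supplies more than $85\%$ of $K$.

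For comparison, suppose the Born width (6) is used in place of Eq. (7). For $\Lambda R=5$, $I$ is then $\sqrt\pi\,(27/8)\,\alpha\gamma_{\rm out}=1.8\times10^{-4}$ times a logarithm of about 3. This is a hundred times smaller, which explains why Born-level calculations do not see the effect.

**Table I.** The bound (20) and the resulting lower limit $m_*$ on $1/R$, for $\delta=0$ and $W=1$.

| $\Lambda R$ | $10^4\gamma_{\rm out}$ | $10^4b$ | $I_\infty$ | $I_1$ | $K$ | $m_*$ [TeV] |
|---|---|---|---|---|---|---|
| 5 | 4.50 | 4.19 | 0.0862 | 0.0115 | 0.0321 | 20.2 |
| 20 | 15.6 | 9.73 | 0.0944 | 0.0220 | 0.0310 | 19.8 |
| 50 | 26.6 | 15.2 | 0.0910 | 0.0286 | 0.0264 | 18.3 |

We next allow a finite mass splitting, fixing $\Lambda R=5$ and $\delta=0$. We consider two spectra.

- In spectrum A, all other $\Delta_X=0.2$, so $G$ is negligible.
- In spectrum B, the other first KK particles have their mUED masses. This is the setting of the KK gluon line in Fig. 2 of Ref. [9].

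For spectrum B we round the one-loop splittings [18] downwards, which overestimates $G$:
$$G(x)=4e^{-0.004x}+12e^{-0.006x}+24e^{-0.015x}+21e^{-0.029x}+132e^{-0.05x}. \tag{21}$$
The terms represent the Higgs bosons, the singlet leptons, the doublet leptons, the $W$ bosons together with the singlet top quark, and the remaining quarks. We count the dilution caused by these particles but none of their annihilations.

Equations (12), (14) and (18) give
$$K\ge\int_{x_1}^{x_2}W(x)\,u(x)\,d\ln x,\qquad u(x)=\frac{0.467}{1.05}\sqrt x\,F_+(x)+\frac{0.0125}{\sqrt x}. \tag{22}$$
The integrand is smooth in $\ln x$, and the trapezoidal rule on the ten points of Table II is sufficient. For $W=1$ it gives $K=0.0318$, in agreement with Table I. The results are shown in Table III. For entries well below 20 TeV the true couplings are larger than ours, so those limits are more conservative.

**Table II.** Input for Eq. (22) at $\Lambda R=5$.

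| $x$ | 40 | 80 | 160 | 320 | 640 | 1280 | 2560 | 5120 | 10240 | 20480 |
|---|---|---|---|---|---|---|---|---|---|---|
| $10^3u$ | 4.14 | 4.26 | 4.69 | 5.31 | 5.95 | 6.31 | 6.14 | 5.37 | 4.25 | 3.14 |
| $G$ (spectrum B) | 50.5 | 22.0 | 9.1 | 3.1 | 0.57 | 0.03 | 0 | 0 | 0 | 0 |

**Table III.** Lower limits on the compactification scale that gives $\Omega h^2=0.12$.

| $\Delta_g$ | $\to0$ | $10^{-4}$ | $10^{-3}$ | $3\times10^{-3}$ | $10^{-2}$ |
|---|---|---|---|---|---|
| A: $10^3K$ | 31.8 | 29.2 | 17.7 | 11.3 | 5.4 |
| A: $m_*$ [TeV] | 20 | 19 | 15 | 12 | 8 |
| B: $10^3K$ | 26.2 | 23.5 | 11.8 | 5.2 | 0.86 |
| B: $m_*$ [TeV] | 18 | 17 | 12 | 8 | 3 |

Since much of the depletion occurs late, the equilibrium assumptions behind Eq. (15) need to be checked. The momentum relaxation rate of $g^{(1)}$, of order $\alpha_s^2T^2/m$, exceeds the Hubble rate $H$ by about ten orders of magnitude.

Conversion proceeds by $\gamma^{(1)}q\leftrightarrow g^{(1)}q$ through $s$- and $u$-channel KK quark exchange. For a light quark of energy $\omega\sim T$, the sum of the two diagrams has the magnitude
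$$\frac{2m\,g_sg'Y_qT^a\,(\mathbf e\times\mathbf e')\cdot\mathbf J}{D},\qquad D=m_{q^{(1)}}^2-m^2 .$$
Here $\mathbf J$ is the spatial quark current, whose square averages to $6\omega^2$. Summing over five flavors and their antiquarks, with Fermi distribution $n_F$, gives for $m\Delta_g\lesssim T$
$$\Gamma_{\rm conv}\simeq\frac{2g_s^2g'^2}{\pi^3D^2}\sum_{q,\bar q}Y_q^2\int d\omega\,\omega^4n_F(1-n_F)\simeq\frac{4g_s^2g'^2T^5}{D^2}. \tag{23}$$
For $m=20$ TeV and $\Delta_q\le0.2$, this yields $\Gamma_{\rm conv}/H\gtrsim10^{14}/x^3$, which is still about 10 at $x_2$.

The crossed amplitude gives the decay width $11\alpha\,(g'^2/4\pi)(m\Delta_g)^5/(45\pi D^2)$, which agrees with Ref. [20] for heavy KK quarks. At $\Delta_g=10^{-4}$, a splitting of 2 GeV, the lifetime of $g^{(1)}$ is of order $10^{-5}$ s or less. It decays well before nucleosynthesis.

The limits above hold at leading order with the vacuum Coulomb potential, as is usual for such calculations. We have only estimated the corrections, which are of three kinds.

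- **Higher orders and scale choices.** These change the widths, but $m_*$ depends roughly on their fourth root. Doubling or halving both widths in Eq. (20) turns 20 TeV into 24 or 17 TeV.
- **Non-resonant interference.** Exchange of the SM gluon feeds the same partial wave. Its amplitude relative to the resonance is $\sqrt2g_s\epsilon/c_q\simeq25\epsilon$ for $\Lambda R=5$, or $1\%$ at $\epsilon=b$. KK quark exchange is of the same order. We estimate an effect of a few percent on $K$.
- **Plasma screening** [25]. The product of the Debye mass $m_D$ and the Bohr radius is about $23/x$. It is below $0.15$ for $x>160$, where $80\%$ of $K$ accumulates in the degenerate limit. The leading effect there is to lower the pair threshold relative to $g^{(2)}$ by $\alpha_cm_D$, a fraction of $T$. This moves more of the resonance above threshold.

Finally, $\delta=0$ is a defining property of the pUED and is not protected by a symmetry. In a microscopic five-dimensional model, $\delta$ receives loop and brane contributions. The mUED logarithms [19] alone give $\delta\simeq-0.09$, which other operators would have to cancel.

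Equation (17) shows that $I_\infty$ is halved at $\delta\simeq-b$ for $\Lambda R=5$, so negative values quickly remove the effect. Positive values are much less restrictive. For $\delta\gg b$ and $W=1$, the narrow-width limit of Eq. (11) gives
$$I\simeq2\pi\,\frac{\gamma_{\rm in}\gamma_{\rm out}}{\gamma_{\rm in}+\gamma_{\rm out}}\sqrt{\frac\pi\delta}\ {\rm erfc}\sqrt{x_1\delta},\qquad \gamma_{\rm in}=\gamma_0+\kappa\delta . \tag{24}$$
For $\Lambda R=5$ (20), this yields $m_*\simeq14$ (18) TeV at $\delta=0.005$, and $m_*\simeq11$ (15) TeV at $\delta=0.01$. Scales above 10 TeV therefore survive a positive detuning of order one percent.

To conclude, the Coulomb force between two first KK gluons turns the second KK gluon of the pUED into an almost perfectly absorbing threshold resonance. We have computed its effect on the $\gamma^{(1)}$ abundance in closed form. Along the KK gluon line of Ref. [9], the observed abundance requires $1/R\gtrsim12$ TeV at $\Delta_g=10^{-3}$ and $1/R\gtrsim17$ TeV at $\Delta_g=10^{-4}$. With the other KK particles heavier, the limit approaches 20 TeV. This is several times the range previously found in this model, and about twice the mass reached in simplified models of colored coannihilation. We have not determined the upper end of the range, since bound states and the other omitted channels will raise it further. The relic abundance therefore does not confine pUED models to the few-TeV region.
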